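# Complex singularities of self-similar solutions of the generalized Constantin–Lax–Majda equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the analytical continuation of self-similar blow-up profiles of the generalized Constantin–Lax–Majda equation with advection parameter $a$. Lushnikov, Silantyev and Siegel showed that a complex power law singularity, if one is present, has the exponent $\gamma=1/(1-a)$, and they observed such singularities numerically. We prove that the singularity exists. For every $a<1$, each monotone profile continues along the imaginary axis up to points $\pm iv_c$, where it equals one power law term plus a bounded convergent series. For every $a<1/2$ we obtain the global structure. The profile is holomorphic in the plane cut along $\pm i[v_c,\infty)$, and it is a positive superposition of pairs of double poles. No such superposition exists for $a>1/2$. For $a<1/2$ it follows that the Fourier transform of the profile is positive and asymptotic to a multiple of $k^{\gamma-1}e^{-v_ck}$. For $0<a<1/2$ the collapse exponent satisfies $1/3\le\alpha<(2-3a)/(2-a)$.

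## 1 Introduction

The generalized Constantin–Lax–Majda (CLM) equation [1, 2, 3]

$$
\omega_t=-au\omega_x+\omega u_x,\qquad u_x=\mathcal H\omega=\frac1\pi\,\mathrm{p.v.}\!\int_{-\infty}^\infty\frac{\omega(x')}{x-x'}\,dx', \tag{1}
$$

is a one-dimensional model of the competition between advection and vortex stretching in the Euler equations. This paper concerns its self-similar solutions

$$
\omega=\frac{f(\xi)}{t_c-t},\qquad \xi=\frac{x}{(t_c-t)^\alpha}, \tag{2}
$$

which collapse for $\alpha>0$ and expand for $\alpha<0$.

Profiles $f$ were constructed for small $|a|$ by Elgindi and Jeong [4], and for $a=1$ by Chen, Hou and Huang [5]. Lushnikov, Silantyev and Siegel [6] computed them over a wide range of $a$ and found that $\alpha$ changes sign at $a_c=0.68906\ldots$. They also showed that if the solution has a complex singularity of power law type, then

$$
f\sim-\frac{iAe^{-i\pi\gamma/2}}{(\xi-iv_c)^\gamma}\quad\text{with}\quad\gamma=\frac1{1-a}. \tag{3}
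$$

This is Theorem 1 of Ref. [6]. The presence of the singularity is a hypothesis there, supported by fits of Fourier spectra in the manner of Ref. [7]. For $a=0$ and $a=1/2$ the term (3) and its conjugate form an exact solution; the latter was found independently by Chen [8]. Theorem 3 of Ref. [6] shows that no other $a$ has this property.

The theory on the real line has since advanced considerably. Huang, Qin, Wang and Wei [9] proved that a profile with monotone $f/\xi$ exists for every $a\le1$. Huang and Li [10] showed that these profiles are reached from smooth compactly supported data. Hou, Qin and Song [11] constructed periodic profiles and a profile with $\alpha=0$ at some $a\in(0.670,0.735)$. These results describe $f$ for real $\xi$. To our knowledge, the singularity (3) has been established only for the two explicit profiles.

We obtain three analytical results, each valid for every profile in the class of Ref. [9]. The first (Theorem 1) removes the hypothesis from Eq. (3) for all $a<1$ and gives a convergent expansion at the singularity. The second (Theorem 2) shows for all $a<1/2$ that $\pm iv_c$ are the only singularities of the principal branch of $f$, and that

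$$
f(\xi)=-\int_{v_c}^\infty\frac{2\lambda\xi}{(\xi^2+\lambda^2)^2}\,\rho(\lambda)\,d\lambda,\qquad\rho>0. \tag{4}
$$

Thus $f$ is a continuous superposition of rescaled copies of the exact $a=1/2$ profile. The third (Theorem 3) proves for $a<1/2$ the spectral law used in the fits of Ref. [6], and bounds $\alpha$.

For $1/2<a\le a_c$ we prove that the singularity exists. We do not prove that it is the one nearest to the real line.

The starting point is the splitting of $\omega$ into parts analytic in the two half-planes, as in Refs. [1, 6]. We treat the part analytic in the upper half-plane as a known coefficient, which turns the profile equation into a system of ordinary differential equations (ODEs). The coefficient is not explicit, but its imaginary part is positive in the first quadrant. That sign is the main tool.

Section 2 defines the profiles and derives the ODEs. Section 3 proves Theorem 1. Sections 4 and 5 prove Theorem 2 for $a\le0$ and $0<a<1/2$, respectively. Section 6 treats the Fourier spectrum and $\alpha$, and Section 7 discusses open questions. Appendix A contains a lemma on the Hilbert transform in a sector.

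## 2 Self-similar solution and its complex form

With $u=(t_c-t)^{\alpha-1}g(\xi)$, Eqs. (1) and (2) give

$$
Uf'=(g'-1)f,\qquad U:=\alpha\xi+ag,\qquad g'=\mathcal Hf,\qquad g(0)=0. \tag{5}
$$

We call a solution of Eq. (5) a *monotone profile* if it has the following properties.

1. The function $f\in L^\infty\cap\dot H^1$ is odd and tends to zero at infinity. For some $\xi_0\in(0,\infty]$ it is smooth on $(-\xi_0,\xi_0)$, negative on $(0,\xi_0)$, and zero for $\xi\ge\xi_0$.
2. The function $q:=-f/\xi$ is nonincreasing and integrable on $(0,\infty)$, and $c:=q(0)>0$.
3. We have $\alpha+a>0$. If $\alpha>0$, then $\xi_0=\infty$, $f'\in H^k$ for all $k$, and $\xi^{1/\alpha}f$ has a negative limit at $+\infty$.

Theorem 2.1 of Ref. [9] provides a monotone profile for every $a<1$; the inequality $\alpha+a>0$ is read off from its formula for $\alpha$. From now on $a<1$ and $f$ is any monotone profile.

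We first recall some facts on the real line, essentially from Ref. [9]. Put $p=-f$, $w=g/\xi$ and $b=g'(0)=\frac2\pi\int_0^\infty q\,d\xi$. The limit $\xi\to0$ in Eq. (5) gives

$$
\alpha+1=(1-a)b,\qquad U'(0)=b-1=\frac{\alpha+a}{1-a}>0. \tag{6}
$$

Also $U>0$ on $(0,\xi_0)$, because at a first zero we would have $g'=1$ and $U'=\alpha+a>0$. Next,

$$
w(\xi)=\frac\xi\pi\int_0^\infty q(\xi t)\,t\ln\left|\frac{1+t}{1-t}\right|dt. \tag{7}
$$

For the indicator function of $[0,1]$ this equals $\frac1\pi\big[1+\frac{1-\xi^2}{2\xi}\ln|\frac{1+\xi}{1-\xi}|\big]$, which is positive and strictly decreasing. By superposition $w$ has the same properties, so $g'\le w<b$ for $\xi>0$. Moreover $g'''(0)=-\frac4\pi\int_0^\infty(c-q)\xi^{-2}d\xi<0$. Eq. (5) can be written as

$$
\frac{\xi q'}{q}=\frac{\xi w'-(1-a)(b-w)}{\alpha+aw}, \tag{8}
$$

so $q'<0$ on $(0,\xi_0)$ and $q''(0)<0$.

Symmetrizing the kernel of $\mathcal H$ gives $\int_0^\infty g'q\,d\xi=\pi b^2/4$. Hence

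$$
\mu:=\frac4{\pi b^2}\int_0^\infty(w-g')q\,d\xi\in(0,1). \tag{9}
$$

Dividing Eq. (5) by $\xi$ and integrating by parts gives $a\mu b=b-2$, that is,

$$
b=\frac2{1-a\mu},\qquad\alpha=\frac{2(1-a)}{1-a\mu}-1. \tag{10}
$$

Thus $\alpha>1$ for $a<0$, $\alpha=1$ for $a=0$, and $1-2a<\alpha<1$ for $a>0$.

We now pass to complex $\xi=X+iy$. Let $Q$ be the open first quadrant, and define

$$
L(\xi)=\frac1\pi\int_{-\infty}^\infty\frac{p(t)}{t-\xi}\,dt,\qquad y>0. \tag{11}
$$

Its boundary value is $g'+ip$. Since $p$ is odd and nonnegative on $(0,\infty)$, we have $\operatorname{Im}L>0$ in $Q$. On the imaginary axis,

$$
\ell(y):=L(iy)=\frac2\pi\int_0^\infty\frac{t^2q(t)}{t^2+y^2}\,dt\in(0,b),\qquad0<-\ell'(y)<c,
$$

where the last inequality uses $q\le c$. With $Z=if$, Eq. (5) becomes

$$
U'=\alpha+aD,\qquad UZ'=(D-1)Z,\qquad D:=Z+L(\xi)=g'. \tag{12}
$$

This system is holomorphic in the upper half-plane as long as $U\ne0$.

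Define $\sigma$ by $d\sigma=d\xi/U$ and $\sigma=(b-1)^{-1}\ln\xi+o(1)$ as $\xi\to0$. Then Eq. (12) has the first integral (compare Section 2.2 of Ref. [9])

$$
U=C(iZ)^ae^{(\alpha+a)\sigma},\qquad C>0. \tag{13}
$$

When $p$ is integrable we also use

$$
P=\int_0^\xi L\,d\xi-i\int_0^\infty p\,d\xi,\qquad K=g-P.
$$

Then $K'=Z$, and $\operatorname{Re}P=0$ on the imaginary axis. On the positive real axis, $\operatorname{Re}P=g$ and $K=i\int_\xi^\infty p\,dt$.

**Lemma 1.** *The functions $f$ and $g$ are real analytic on $(-\xi_0,\xi_0)$. If $\alpha>0$, then for some $\epsilon>0$ the solution of Eq. (12) continues to all $\xi=re^{i\beta}$ with $r$ large and $0\le\beta\le3\pi/4$, and there*

$$
U=\alpha\xi\,\big(1+O(r^{-\epsilon})\big),\qquad Z=-ip(r)e^{-i\beta/\alpha}\big(1+O(r^{-\epsilon})\big). \tag{14}
$$

*Proof.* Near a point of $(0,\xi_0)$, apply Picard iteration to Eq. (12) among functions that are continuous on a small closed upper half-disc and holomorphic inside. On the diameter the fixed point is the given profile, by uniqueness. Schwarz reflection then gives analyticity.

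Near $\xi=0$, the function $F=(L-b)/(i\xi)$ is the Cauchy integral of $q$, so it is continuous up to the diameter. Writing $U=\xi(b-1+\xi J)$, we obtain

$$
J(\xi)=ia\int_0^1t\,(F-q)(t\xi)\,dt,\qquad q(\xi)=c\exp\int_0^\xi\frac{i(F-q)-J}{b-1+\xi' J}\,d\xi'.
$$

This is a contraction for $q$ on a small half-disc, and the same argument applies.

If $\alpha>0$, then $p$ is Lipschitz and decays algebraically. Hence $L$ is bounded and is $O(r^{-\epsilon})$ in the closed upper half-plane. Along an arc of radius $r$,

$$
(U/\xi)_\beta=i(\alpha+aD-U/\xi),\qquad(\ln Z)_\beta=i(D-1)\xi/U.
$$

Both $Z$ and $U/\xi-\alpha$ are $O(r^{-\epsilon})$ at $\beta=0$, and these equations keep them so. Eq. (14) follows. ∎

## 3 Leading order singularity for all $a<1$

On the imaginary axis put $Z(iy)=\Omega(y)$ and $U(iy)=iV(y)$. Eq. (12) becomes the real system

$$
V'=\alpha+aD,\qquad V\Omega'=(D-1)\Omega,\qquad D=\Omega+\ell(y), \tag{15}
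$$

with $V\sim(b-1)y$ and $\Omega\sim cy$ as $y\to0$. Let $(0,v_c)$ be the maximal interval on which the solution exists with $V,\Omega>0$.

We claim that $D'>0$ on this interval. This holds for small $y$, because $g'''(0)<0$. Suppose that it holds on $(0,y)$, so that $D>b$ on $(0,y]$. If $a\ge0$, then $V\le y(\alpha+aD)\le y(D-1)$ by Eq. (6). If $a<0$, then $V\le y(b-1)\le y(D-1)$. In both cases $\Omega'\ge\Omega/y$ on $(0,y]$. Hence $\Omega\ge cy$, $\Omega'\ge c$, and $D'(y)\ge c+\ell'(y)>0$. The claim follows.

The variables $R=V/\Omega$ and $Y=1/\Omega$ satisfy

$$
R'=-(1-a)\big[1-(b-\ell)Y\big],\qquad RY'=-Y\big[1+(\ell-1)Y\big]. \tag{16}
$$

Both decrease, since $D>b>1$. If $v_c$ were infinite, then $Y\le1/(cy)$ would give $R'\to-(1-a)$, contradicting $R>0$. So $v_c<\infty$. If $R$ had a positive limit at $v_c$, then so would $Y$, and the solution would continue. Therefore $R\to0$.

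Let $z=v_c-y$. Eq. (16) gives $R\le(1-a)z$, and so

$$
-(\ln Y)'=\frac{D-1}{\Omega R}\ge\frac{1-1/b}{(1-a)z}.
$$

Thus $Y=O(z^\epsilon)$ for some $\epsilon>0$. Returning to Eq. (16), we find $R=(1-a)z(1+O(z^\epsilon))$, and then $(\ln Y)_z=\gamma z^{-1}(1+O(z^\epsilon))$. Hence $z^\gamma\Omega$ tends to a limit $A>0$.

To obtain the full expansion, set $\zeta=z^\gamma/A$, $Y=\zeta k$ and $R=(1-a)z\,m$. Integration of Eq. (16) gives

$$
m=1-\zeta\int_0^1t^\gamma(b-\ell)\,k\,dt,\qquad
\ln k=\gamma\int_0^1\left[\frac{1+(\ell-1)t^\gamma\zeta k}{m}-1\right]\frac{dt}t. \tag{17}
$$

Under the integrals, $k$ and $m$ are evaluated at $(tz,t^\gamma\zeta)$, and $\ell$ at $v_c-tz$.

Now regard $z$ and $\zeta$ as independent complex variables. The function $\ell$ is holomorphic near $v_c$. After substitution of $m$, the bracket in Eq. (17) is $O(t^\gamma|\zeta|)$, and so is its Lipschitz constant with respect to $k$. Therefore Eq. (17) is a contraction on the holomorphic functions with $|k-1|\le1/2$ in a small bidisc. The fixed point has $k,m=1+O(\zeta)$. The same contraction, restricted to the real curve $\zeta=z^\gamma/A$, identifies it with our solution.

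This proves the following theorem.

**Theorem 1.** *Let $a<1$, $\gamma=1/(1-a)$, and let $f$ be a monotone profile. There are $v_c\in(0,\infty)$, $A>0$ and a function $\Psi$ holomorphic near $(0,0)\in\mathbb C^2$ with the following property. The profile continues analytically along the segment $(-iv_c,iv_c)$, and for small $z=v_c+i\xi$,*

$$
if=Az^{-\gamma}+\Psi(z,z^\gamma),\qquad U=i(1-a)Az^{1-\gamma}\big(1+O(z^\gamma)\big). \tag{18}
$$

*The expansion holds for every value of $\arg z$. The behaviour at $-iv_c$ follows from the oddness of $f$.*

*Remark 1.* The first term in Eq. (18) is exactly Eq. (3), and all the other terms are bounded. The singularity is a pole if $a=1-1/n$ for a positive integer $n$, and a branch point otherwise. At a pole the principal part has a single term. This explains the vanishing residue and dipole moment that were found numerically for $a=2/3$ in Ref. [6].

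## 4 Analytical continuation for $a\le0$

This section and the next prove the global result.

**Theorem 2.** *Let $a<1/2$ and let $f$ be a monotone profile. Then $f$ is holomorphic in $\mathbb C\setminus\{iy:|y|\ge v_c\}$. It continues across the cuts, from either side, at every point except $\pm iv_c$. There is a continuous function $\rho>0$ on $(v_c,\infty)$ such that Eq. (4) holds and*

$$
g(\xi)=\int_{v_c}^\infty\frac{\xi\,\rho(\lambda)}{\xi^2+\lambda^2}\,d\lambda. \tag{19}
$$

It is enough to prove Eq. (19) and the continuation across the cut from $Q$. Indeed, Eq. (19) shows that $g'$ is the real part on $\mathbb R$ of $\int\rho(\lambda)(\lambda-i\xi)^{-2}d\lambda$. This function must then be $L$, and its imaginary part gives Eq. (4).

For $a=0$, the function $\xi L'-L^2/2+L$ is real on $\mathbb R$ by Eq. (5). It grows at most linearly and tends to zero at $i\infty$, so by reflection it vanishes. Hence $L=2v_c/(v_c-i\xi)$, which is the theorem with $\rho\equiv2v_c$.

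Let $a<0$, so that $\alpha>1$. Put $G=U/\xi=\alpha+aw$ and

$$
B:=-\arg Z=\frac\pi2-\arg\xi-\arg q.
$$

We say that an angle $\beta<\pi/2$ is *regular* if two conditions hold. First, the solution of Eq. (12) is holomorphic with $U\ne0$ on the closed sector $0\le\arg\xi\le\beta$, $\xi\ne0$. Second, $\arg q<0$ and $B<\pi$ in this sector off the real axis. These conditions imply $-\pi<\arg q<0$.

Small angles are regular, and regularity is an open condition. Near the origin this follows from $q''(0)<0$, and near the real axis from $q'<0$. Near infinity it follows from the proof of Lemma 1, which gives $\partial_\beta\arg q\to-1-1/\alpha$ and $B\to\pi/2+\beta/\alpha<\pi$.

Suppose that all angles below some $\beta<\pi/2$ are regular. By Lemma 4 of Appendix A, $\operatorname{Im}G=a\operatorname{Im}w>0$ in the open sector. Moreover $\operatorname{Im}G$ is bounded away from zero near compact pieces of the ray $\arg\xi=\beta$. Eq. (13) can be written as

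$$
a\ln\frac qc=\ln\frac G{b-1}+(1-a)\int_0^\xi\Big(1-\frac{b-1}G\Big)\frac{d\xi'}{\xi'}. \tag{20}
$$

Since $a<0$, the real part of Eq. (20) bounds $q$ near these pieces. So the solution continues across the ray with $U\ne0$. The imaginary part of Eq. (20), integrated radially, gives $\arg q<0$ on the ray.

Suppose that $B=\pi$ at a point of the ray. This is a maximum of $B$ over the closed sector. The vector $U$ points out of the sector because $\operatorname{Im}G>0$, so the derivative of $B$ along $U$ is nonnegative. But by Eq. (12) that derivative is $-\operatorname{Im}(Z+L)=-\operatorname{Im}L<0$. Hence $\beta$ is regular, and therefore all $\beta<\pi/2$ are regular.

Thus $\operatorname{Im}q<0$ in $Q$. The Stieltjes representation recalled in Appendix A gives $q=\int d\nu(\lambda)/(\lambda^2+\xi^2)$ with $\nu\ge0$. By Theorem 1, the smallest point of the support of $\nu$ is $v_c$. Then $g=\int\arctan(\xi/\lambda)\,d\nu(\lambda)$, which is Eq. (19) with $\rho(\lambda)=\nu([v_c,\lambda])>0$.

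Near a point $iy$ with $y>v_c$, this formula bounds $\operatorname{Re}g$ below by a positive constant in $Q$. So $U$ stays away from zero, and Eq. (13) bounds $Z$. The solution therefore continues across the cut, and $\rho=\frac2\pi\operatorname{Re}g(i\lambda+0)$ is continuous. This proves Theorem 2 for $a\le0$.

## 5 Analytical continuation for $0<a<1/2$

In this range $0<\alpha<1$ and $1<\gamma<2$. We fill $Q$ with trajectories of the vector field $U$ and show that $\operatorname{Re}U>0$ on all of them.

### 5.1 Trajectories and their phases

Write $\sigma=s+i\theta$. A *trajectory* is the image of a line $\theta=\mathrm{const}$, oriented by increasing $s$. Put $S=\exp(-\int_0^\xi Z\,d\xi/U)$ and $N=-ZS$. Then

$$
\xi_\sigma=U,\qquad S_\sigma=N,\qquad N_\sigma=(L-1)N. \tag{21}
$$

Together with Eq. (13), this is a closed system which is regular wherever $S\ne0$. The phases $\varphi=\arg U$, $\psi=\arg S$ and $B=-\arg Z$ are continued from the real axis. They satisfy

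$$
\varphi=(\alpha+a)\theta-a\Big(B-\frac\pi2\Big),\qquad\psi_s=|Z|\sin B,\qquad B_s=\psi_s-\operatorname{Im}L. \tag{22}
$$

We use two consequences repeatedly. In $Q$ we have $B_s<0$ whenever $\sin B\le0$, so $B$ crosses multiples of $\pi$ only downward. Where $\operatorname{Re}U>0$, trajectories are graphs over $X$, and they rise with $\theta$ because $\xi_\theta=iU$.

The positive real axis is the trajectory $\theta=0$. On it $S=e^{i\psi}$, and $\psi$ increases from $0$ to

$$
\Phi=\int_0^\infty\frac pU\,d\xi.
$$

Put $\theta_0=\pi/(2(b-1))$ and $\theta_*=\pi/(2\alpha)$. Then $\theta_0<\theta_*$ and $(\alpha+a)\theta_0=(1-a)\pi/2$. The solution is already known in three regions.

**(O)** Near the origin, $e^{(b-1)\sigma}$ is a local coordinate. The trajectories with $0<\theta<\theta_0$ start at $\xi=0$ and enter $Q$, with $B\to\pi/2-(b-1)\theta$ and $\psi\to0$ as $s\to-\infty$. The segment $(0,iv_c)$ lies on $\theta=\theta_0$. Along it $S$ is a local coordinate, decreasing from $1$ to $0$.

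**(T)** Near $iv_c$, Eq. (18) gives

$$
\sigma=\sigma_c-A^{-1}z^\gamma(1+O(z^\gamma)),\qquad S=S_0z^\gamma(1+O(z^\gamma)),
$$

with $\operatorname{Im}\sigma_c=\theta_0$ and $S_0>0$. The quadrant is $0<\arg z<\pi$. Both $B$ and $\psi$ equal $\gamma\arg z+o(1)$.

**(F)** In the far field, Eq. (14) describes the trajectories with $0\le\theta\le\theta_*$ for large $s$. As $s\to\infty$,

$$
\arg\xi\to\alpha\theta,\qquad B\to B_\infty:=\frac\pi2+\theta,\qquad\psi\to\Phi,\qquad K\to0,\qquad\xi Z\to0.
$$

If $\alpha>1/3$, then $B\in(\pi,2\pi)$ high on the imaginary axis. There $\operatorname{Re}U=a\operatorname{Re}K=a\int_y^\infty\operatorname{Im}Z\,dy'>0$, so $\theta$ increases to $\theta_*$ along the axis. Hence, for $\alpha>1/3$, the trajectories with $\theta$ just below $\theta_*$ meet the axis inside the far field. They do so with $B<2\pi$, at heights that tend to infinity as $\theta\to\theta_*$.

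We shall take limits of trajectories as $\theta$ increases. Since $L$ is bounded, $\ln N$ is Lipschitz in $\sigma$, so $N$ and $S$ extend to the limiting line. The solution is regular there unless $S$ vanishes. If $S(\sigma_1)=0$ at an interior point of the line, then $S\sim N(\sigma_1)(\sigma-\sigma_1)$ and $Z\sim-1/(\sigma-\sigma_1)$. This gives the following rule.

**(Z)** On trajectories passing just below a zero of $S$, the phase $\psi$ increases by an amount arbitrarily close to $\pi$, over a short stretch on which $\sin B>0$.

Unwanted zeros of $S$ are excluded by a bound on the total phase.

**Lemma 2.** *We have $\Phi<2\pi$ and $\varphi_1:=\alpha\pi/2+a(\Phi-\pi)<\pi/2$.*

*Proof.* By Eq. (5), $\int_0^\infty(g'-1)p/U\,d\xi=0$. Also $U'=U/\xi-a(w-g')$ and $U/\xi\le b-1$. Hence

$$
(\alpha+a)\Phi=\int_0^\infty\frac{U'p}U\,d\xi\le\int_0^\infty q\,d\xi-\frac a{b-1}\int_0^\infty(w-g')q\,d\xi=\frac{\pi b^2}{4(b-1)}.
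$$

By Eqs. (6) and (10), this says that $\Phi\le\gamma\pi/(1+a\mu)^2<2\pi$. The second assertion follows from

$$
\frac\gamma{(1+a\mu)^2}-1<\frac{1-\mu}{1-a\mu}=\frac{1-\alpha}{2a}.
$$

To check this inequality, note that its left side is convex in $\mu$ and its right side is concave. It holds at $\mu=0$ because $\gamma<2$, and at $\mu=1$ because $(1-a)(1+a)^2>1$. ∎

### 5.2 A sector of the $S$-plane

We show that the solution, as a function of $S$, is holomorphic with $\xi\in Q$ in the sector

$$
0<|S|<1,\qquad0<\psi<\min(\Phi,\pi).
$$

It takes the real-axis values on the arc and agrees with (T) near $S=0$.

On a radius $S=re^{i\psi}$ put $M=rZ$. Then

$$
M_r=1-L,\qquad\sigma_r=-1/M,\qquad\xi_r=-U/M, \tag{23}
$$

and (T) gives $M\to M_0e^{-i\psi}$ as $r\to0$, with $M_0>0$.

The assertion holds on the radii with small $\psi$, by (O) and (T). It persists under a small increase of $\psi$, since $\xi_r=-iU/p$ is transversal to the real axis at $r=1$. It remains to pass to a limiting radius with $\psi<\min(\Phi,\pi)$.

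On the preceding radii, Eq. (23) gives $\operatorname{Im}M\le-M_0\sin\psi$. Thus $M$ stays away from zero, and the solution extends to the limiting radius with $\xi\in\overline Q$. On that radius $0<B<\pi$, and $\theta$ decreases from $\theta_0$ to $0$ as $r$ increases. Eq. (22) then gives

$$
\arg\xi_r=\varphi+B-\pi=(1-a)B+(\alpha+a)\theta+\frac{a\pi}2-\pi\in\Big(-\pi,\frac\pi2\Big).
$$

If the image of the radius touched the imaginary axis at some $0<r<1$, we would have $\arg\xi_r=-\pi/2$. If it touched the real axis, we would have $\arg\xi_r=0$. In both cases $\xi_\psi=ir\xi_r$ would point into $Q$, so the preceding radii would leave $Q$. This contradiction proves the assertion.

### 5.3 Trajectories with $\theta\le\theta_0$

We claim that each trajectory with $0<\theta<\theta_0$ runs inside $Q$ from (O) to (F). This is true for small $\theta$, and it is an open condition.

On such a trajectory $B<\pi$, because this holds at the start. Also $B>0$, because this holds at the end. By Eq. (22), $\operatorname{Re}U>0$ and $\psi$ increases from $0$ to $\Phi$. Moreover $|S|<1$, since $\partial_\theta\ln|S|=\operatorname{Im}Z<0$.

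Suppose that the claim holds below some $\theta<\theta_0$. If $S\ne0$ on the limiting line, then the limiting trajectory is regular and has $\operatorname{Re}U>0$. It lies above the preceding ones, hence in $Q$, so the claim holds for it.

Otherwise let $\sigma_1$ be the first zero of $S$ on the line. By (Z) and Lemma 2, we have $0<\psi\le\Phi-\pi<\pi$ before this zero. So this part of the trajectory lies in the sector of Section 5.2, where it coincides with the solution constructed there. Letting $S\to0$ gives $\sigma_1=\sigma_c$, which contradicts $\theta<\theta_0$. The claim is proved.

On the line $\theta=\theta_0$, the function $S$ vanishes at $\sigma_c$. By (Z) and $\Phi<2\pi$, it has no second zero. The part of this line with $s>\operatorname{Re}\sigma_c$ is therefore a regular trajectory from $iv_c$ to infinity. Along it $\varphi=\pi/2-aB$ and $0\le B\le\pi$, so it stays in $Q$. The rule of downward crossing then gives $0<B<\pi$, and hence $\operatorname{Re}U>0$.

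### 5.4 Trajectories with $\theta>\theta_0$

For $\theta_0<\theta<\theta_*$ we follow the trajectory backward from (F). Suppose that it stays in $Q$, with $\operatorname{Re}U>0$ and $B<2\pi$, until it reaches a regular endpoint with $\operatorname{Re}U>0$ at a finite value of $s$. We distinguish two types of endpoint:

- **Type I:** the endpoint lies on the imaginary axis above $iv_c$, and $\pi<B<2\pi$ there.
- **Type II:** $B=2\pi$ at the endpoint.

Values of $\theta$ just above $\theta_0$ are of type I. Indeed, the trajectory stays close to that of Section 5.3 until it enters (T). There it reaches $\arg z=\pi$ with $B\approx\gamma\pi\in(\pi,2\pi)$, while $\varphi\approx\pi/2-aB$ remains in $(-\pi/2,\pi/2)$. Type I is an open condition.

**Lemma 3.** *Suppose that every $\theta\in(\theta_0,\theta')$ is of type I or II. Then $\theta'\le3\pi/2$, and on these trajectories*

$$
-\frac\pi2<\frac\pi2-2\pi a\le\varphi\le\max(\alpha\theta,\varphi_1). \tag{24}
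$$

*Moreover, $S$ has no zero at an interior point of the limiting trajectory $\theta=\theta'$.*

*Proof.* The first assertion is $B_\infty\le2\pi$. The lower bound in Eq. (24) follows from Eq. (22), since $B\le2\pi$ and $\theta>\theta_0$. For the upper bound, write

$$
\varphi=\alpha\theta-a(B-B_\infty).
$$

On the part of a trajectory where $B\ge\pi$, the phase $B$ decreases. Hence $B\ge B_\infty$ and $\varphi\le\alpha\theta$ there.

A part with $B<\pi$ exists only if $\theta\le\pi/2$, and it does exist for $\theta<\pi/2$. It begins at a transversal crossing of $B=\pi$. These crossings form a curve issuing from $iv_c$, where $\psi\to\pi$ by (T). Along this curve $Z<0$, so $d\psi=-\operatorname{Im}(Z\,d\sigma)=|Z|\,d\theta>0$. After the crossing, $0<B<\pi$ and $\psi$ increases. Therefore

$$
\pi\le\psi\le\Phi\quad\text{wherever }B<\pi.
$$

Since $\psi-B$ increases along a trajectory, on this part $B-B_\infty\ge\psi-\Phi\ge\pi-\Phi$. This gives $\varphi\le\varphi_1$. Finally, the interval $[\pi,\Phi]$ is shorter than $\pi$, so (Z) excludes zeros of $S$. ∎

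Let $(\theta_0,\theta_1)$ be the maximal interval of type I. Its endpoints $iy(\theta)$ move upward, because $d\theta/dy=\cos\varphi/|U|>0$ on the axis. Let $y_1$ be their limiting height. We show that $y_1=\infty$. Assume to the contrary that $y_1<\infty$.

*Step 1: the trajectory $\theta_1$ is of type II.* On $(v_c,y_1)$, the functions $\Omega$ and $V$ are complex solutions of Eq. (15), with $\operatorname{Im}\Omega>0$ and $\operatorname{Im}V=-\operatorname{Re}U<0$. Eq. (16) gives

$$
\operatorname{Im}R'=(1-a)(b-\ell)\operatorname{Im}Y<0.
$$

Since $R(v_c)=0$, the function $\operatorname{Im}R$ is negative and bounded away from zero near $y_1$. Also $\Omega'=(\Omega+\ell-1)/R$. Thus $\Omega$ and $V$ have finite limits $\Omega_1$ and $V_1$, and $V$ is Lipschitz near $y_1$.

Suppose that $\theta_1=\theta_*$. Then $\alpha\ge1/3$ by Lemma 3, and $\alpha>1/3$ contradicts (F). If $\alpha=1/3$, then $B_\infty\le B<2\pi$ forces $B\to2\pi$ and $\varphi\to\pi/2$ at the endpoints. So $\Omega_1$ and $V_1$ are real and nonnegative. Near $y_1$ both $\operatorname{Re}V$ and $\operatorname{Re}V'$ are positive, whence $V_1>0$. Uniqueness for the real system (15) then makes $V$ real, a contradiction.

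Hence $\theta_1<\theta_*$, and Eq. (24) bounds $\cos\varphi$ away from zero. Then $1/|V|$ is integrable up to $y_1$, which implies $V_1\ne0$ and then $\Omega_1\ne0$. By Lemma 3, the trajectory $\theta_1$ is regular from $iy_1$ onward, with $\operatorname{Re}U>0$. It lies above the preceding trajectories, hence in $Q$. At $iy_1$ we have $B\ne\pi$, since otherwise $\operatorname{Im}R>0$. By the maximality of $\theta_1$, it follows that $B=2\pi$ there. Thus $\Omega_1>0$.

*Step 2: the curve $B=2\pi$ enters $Q$.* Along the axis, $B'=-\operatorname{Im}[(D-1)/V]$. At $y_1$ we have $B'\ge0$, $D$ real, and $\operatorname{Im}(1/V)>0$. So $D\le1$ there. If $D=1$, then $B'=0$ and $B''=-\ell'\operatorname{Im}(1/V)>0$, which would give $B>2\pi$ just below $y_1$. Hence $D<1$.

Let $\Lambda$ be the curve through $iy_1$ on which $Z$ is real and decreases from $\Omega_1$. On it,

$$
\xi_Z=\frac U{Z(D-1)},\qquad\theta_Z=-\frac{\operatorname{Im}L}{Z|D-1|^2}. \tag{25}
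$$

As $Z$ decreases, $\Lambda$ enters $Q$ and $\theta$ increases. The trajectories that start at its points near $iy_1$ are close to the trajectory $\theta_1$, so they are of type II. Let $[\theta_1,\theta_2)$ be the maximal interval of type II whose endpoints lie on $\Lambda$, and in $Q$ for $\theta>\theta_1$. Then $\theta_2\le\min(3\pi/2,\theta_*)$.

Consider on $\Lambda$ the functions

$$
W=K-\xi Z,\qquad E=(Z-1)\xi+P.
$$

By Eq. (25),

$$
W_Z=-\xi,\qquad E_Z=\xi+U/Z. \tag{26}
$$

At $iy_1$ we have $\operatorname{Re}E=0$ and $\operatorname{Re}W=\operatorname{Re}U/a>0$. As $Z$ decreases, Eq. (26) shows that $\operatorname{Re}W$ increases and $\operatorname{Re}E$ strictly decreases. Also $|\operatorname{Re}E|\le\mathrm{const}\cdot X$, because $L$ is bounded. So after an initial piece, $\Lambda$ stays a fixed distance from the imaginary axis.

*Step 3: $\theta_2=\min(3\pi/2,\theta_*)$.* Suppose that $\theta_2$ is smaller. By (F), the values of $s$ on $\Lambda$ are bounded above. By Eq. (24), the trajectories have bounded slopes. So $\Lambda$ is bounded.

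After its initial piece, $\operatorname{Im}L$ is therefore bounded below on $\Lambda$ by a positive constant; recall that $\operatorname{Im}L=p>0$ on the positive real axis. Since $\theta$ is bounded, Eq. (25) shows that $Z$ has a positive limit and that $\Lambda$ has a regular endpoint. By Lemma 3, the trajectory from this endpoint is regular with $\operatorname{Re}U>0$. It cannot touch the real axis at a later point, since the preceding trajectories lie below it.

The endpoint itself is not on the real axis either. If it were, $\operatorname{Re}E<0$ would give $Z-1+w(X)<0$, where $w(X)$ is the real-axis value. Since $\operatorname{Re}L=g'\le w$ on the real axis, $1-D$ would lie in the open fourth quadrant. Also $0\le\varphi<\pi/2$, because the trajectory does not pass below the axis. The direction of motion along $\Lambda$, which is $U/(Z(1-D))$, would then have argument in $(0,\pi)$. This is impossible for a curve arriving at the real axis from above.

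Thus $\theta_2$ is of type II with its endpoint in $Q$, and the same holds for slightly larger $\theta$. This contradicts maximality.

*Step 4: the contradiction.* If $\alpha>1/3$, then $\theta_2=\theta_*$. But by (F), trajectories with $\theta$ near $\theta_*$ reach the imaginary axis before $B$ reaches $2\pi$. So they are not of type II.

If $\alpha\le1/3$, then $\theta_2=3\pi/2$, and we claim that $s\to\infty$ along $\Lambda$. Otherwise the far-field trajectory $\theta=3\pi/2$ would lie in $Q$ with $B\le2\pi$ for all large $s$. Then $B$ would strictly decrease, which is incompatible with $B\to B_\infty=2\pi$. Hence $\Lambda$ tends to infinity inside (F), and $W\to0$. This contradicts the fact that $\operatorname{Re}W$ is positive and increasing.

We conclude that $y_1=\infty$. This forces $\theta_1=\theta_*$, since otherwise Eq. (24) would bound the heights $y(\theta)$. By Lemma 3,

$$
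\alpha\ge1/3. \tag{27}
$$

### 5.5 Completion of the proof of Theorem 2

The trajectories with $0<\theta<\theta_*$ are graphs over $0<X<\infty$. They depend continuously on $\theta$ and rise strictly with it. They tend to the real axis as $\theta\to0$. As $\theta\to\theta_*$ they tend to infinity, because $y(\theta)\to\infty$ and Eq. (24) bounds their slopes from below. So exactly one of them passes through each point of $Q$.

Consequently $U$ and $Z$ are single-valued and holomorphic in $Q$, with $\operatorname{Re}U>0$. They are regular at every point $iy$ with $y>v_c$, and $\operatorname{Re}U>0$ there too.

By reflection, $U$ maps the right half-plane into itself. We apply the Herglotz representation [12]. The linear coefficient is $\lim U/\xi=\alpha$. The boundary values of $\operatorname{Re}U$ vanish on $(-iv_c,iv_c)$. There are no point masses at $\pm iv_c$, because $U=O(|z|^{1-\gamma})$ with $\gamma<2$. This gives Eq. (19) with

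$$
\rho(\lambda)=\frac2{\pi a}\operatorname{Re}U(i\lambda+0)>0.
$$

Theorem 2 is proved. ∎

*Remark 2.* The range of Eq. (4) is sharp. For $a=1/2$, the exact profile of Refs. [6, 8] has this form with $\rho\,d\lambda$ replaced by a point mass. For $a>1/2$, no monotone profile has this form with any nonnegative measure. Indeed, analyticity on $(-iv_c,iv_c)$ would confine the measure to $[v_c,\infty)$ and give $f(iy)=O((v_c-y)^{-2})$, whereas Theorem 1 gives the exponent $\gamma>2$.

*Remark 3.* Ref. [6] reports side branch points off the imaginary axis, resolved in detail for $a=2/3$. Theorem 2 shows that for $a<1/2$ the principal branch has no such points.

## 6 Fourier spectrum and the collapse exponent

Write $f(\xi)=-\int_0^\infty\hat f(k)\sin k\xi\,dk$.

**Theorem 3.** *For $a<1/2$ and every monotone profile, $\hat f(k)/k$ is positive and completely monotone, and*

$$
\hat f(k)\sim\frac{2A}{\Gamma(\gamma)}\,k^{\gamma-1}e^{-v_ck},\qquad k\to\infty, \tag{28}
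$$

*with $A$ and $v_c$ as in Theorem 1. If $0<a<1/2$, then*

$$
\frac13\le\alpha<\frac{2-3a}{2-a}. \tag{29}
$$

*Proof.* Eq. (4) gives $\hat f(k)=k\int_{v_c}^\infty\rho(\lambda)e^{-k\lambda}d\lambda$, which proves the first assertion.

For $a\ne0$ we have $\rho=\frac2{\pi a}\operatorname{Re}U(i\lambda+0)$. Eq. (18) at $z=(\lambda-v_c)e^{i\pi}$ yields

$$
\rho(\lambda)\sim\frac{2A}\pi\,\frac{\sin\pi(\gamma-1)}{\gamma-1}\,(\lambda-v_c)^{1-\gamma},\qquad\lambda\to v_c.
$$

For $a=0$ we have $\rho\equiv2A$. Watson's lemma and the reflection formula for $\Gamma$ now give Eq. (28).

The lower bound in Eq. (29) is Eq. (27). For the upper bound, we insert Eqs. (4) and (19) into Eq. (9) and use

$$
\int_0^\infty\frac{2\kappa\,d\xi}{(\xi^2+\lambda^2)(\xi^2+\kappa^2)^2}=\frac{\pi(\lambda+2\kappa)}{2\lambda\kappa^2(\lambda+\kappa)^2}.
$$

Since $b=\int\rho(\lambda)\lambda^{-2}d\lambda$, symmetrization in $\lambda$ and $\kappa$ gives

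$$
\mu=\frac1{b^2}\iint\frac{2\lambda\kappa}{(\lambda+\kappa)^2}\,\frac{\rho(\lambda)\rho(\kappa)}{\lambda^2\kappa^2}\,d\lambda\,d\kappa<\frac12.
$$

Eq. (10) then gives the upper bound. ∎

*Remark 4.* For the solution (2), Eq. (28) has the form $Ce^{-\delta k}k^{-p_0}$, with $\delta=v_c(t_c-t)^\alpha$ and $p_0=-a/(1-a)$. This is the model fitted in Ref. [6]. Both bounds in Eq. (29) tend to the exact value $1/3$ as $a\to1/2$, and the upper bound tends to the exact value $1$ as $a\to0$.

## 7 Conclusions and discussion

Every monotone profile with $a<1$ has the complex singularity predicted in Ref. [6], with a convergent local expansion. For $a<1/2$, this singularity and its conjugate are the only ones on the principal branch, and they determine the decay of the spectrum. The two exactly solvable cases fit into the single formula (4): the density is constant for $a=0$ and is a point mass for $a=1/2$.

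The following questions remain open.

1. For $1/2<a\le a_c$, prove that $\pm iv_c$ are the singularities nearest to the real line, as the computations of Ref. [6] indicate. In this range the curve $B=2\pi$ issues from $iv_c$ into the quadrant, so the argument of Section 5.4 does not apply.
2. Prove that side branch points are present for $a>1/2$. Zeros of $U$ at which $g'=1$ are the natural candidates.
3. Determine the complex singularities of the time-dependent solutions that converge to these profiles [10], and of the periodic profiles [11].

## Appendix A: Hilbert transform in a sector

We use the following classical fact [12, Chapter 7]. Let $h$ be holomorphic in $\mathbb C\setminus(-\infty,0]$, positive and bounded on $(0,\infty)$, and tending to zero at $+\infty$. If $\operatorname{Im}h\le0$ in the upper half-plane, then $h(\zeta)=\int_{(0,\infty)}d\nu(t)/(t+\zeta)$ for a measure $\nu\ge0$.

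**Lemma 4.** *Let $0<\beta<\pi/2$. Suppose that $q$ is holomorphic for $|\arg\xi|<\beta$, and that $\operatorname{Im}q<0$ for $0<\arg\xi<\beta$. Then $w$ is holomorphic in the same sector, and $\operatorname{Im}w<0$ in its upper half. Moreover, $\operatorname{Im}w$ is bounded away from zero near every compact piece of the open ray $\arg\xi=\beta$.*

*Proof.* Put $n=\pi/\beta>2$. The fact above, with $\zeta=\xi^n$, gives

$$
q=\int\frac{d\nu(\lambda)}{\lambda^n+\xi^n},\qquad\nu\ge0,\quad\nu\ne0.
$$

Eq. (7) is linear in $q$, holds for complex $\xi$ in the sector, and is compatible with rescaling. It therefore suffices to treat $q=1/(1+\xi^n)$. We use the notation of Section 2 for this function, so that $g'=L-i\xi q$.

On the ray $\xi=re^{i\beta}$ we have $q=1/(1-r^n)$. Hence the function $h(r)=r\operatorname{Im}w=\operatorname{Im}(e^{-i\beta}g)$ satisfies

$$
h'(r)=\operatorname{Im}g'=\operatorname{Im}L-\frac X{1-r^n},\qquad r\ne1.
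$$

The Poisson formula and $0<p(t)<t$ for $t>0$ give $0<\operatorname{Im}L<X$. So $h'<0$ for $r<1$, and $h'>0$ for $r>1$.

Now $h(0)=0$. Also $h(\infty)=0$, because $n>2$ makes $p$ integrable and both $P$ and $K$ tend to zero at infinity. Thus $h<0$ on the ray. At the pole $\xi=e^{i\beta}$,

$$
\operatorname{Im}w=\frac{\cos\beta}n\ln|\xi-e^{i\beta}|+O(1)\to-\infty.
$$

Finally, $\operatorname{Im}w$ vanishes on the real axis and tends to zero at $0$ and at infinity. The maximum principle completes the proof. ∎
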